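\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\const}{\underline{\C}}
\newcommand{\da}{{\hat\alpha}}
\newcommand{\db}{{\hat\beta}}
\newcommand{\dG}{\widehat{G}_2}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Perv}{\mathsf{Per}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Evs}{\operatorname{\mathsf{Evs}}}
\newcommand{\NEvs}{\operatorname{\mathsf{NEvs}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
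\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Arthur packets for $G_2$ and a trace identity on cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Cunningham, Fiori and Zhang that determines the ABV-packets of $p$-adic $G_2$ at the subregular infinitesimal parameter, together with their pairings with the component groups. That theorem rests on the microlocal vanishing cycles of six perverse sheaves on the space of binary cubics. We observe that every irreducible representation of the generic stabiliser $S_3$ extends to $\GL_2$. The Lefschetz formula turns this into two linear relations, which determine all the normalised vanishing cycles from those that are zero or trivial for elementary reasons. The accompanying conditional stability theorem follows.
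\end{abstract}

\maketitle

\section{Introduction}

Arthur's conjectures \cite{Art89} attach a finite set of irreducible representations to each Arthur parameter $\psi$ of a reductive group over a local field, and a representation of a finite group $A_\psi$ to each member of this set. For quasi-split symplectic and orthogonal groups, these data are constructed in \cite{Art13} by means of the trace formula. A second construction, by microlocal geometry, goes back to \cite{ABV} and \cite{Vog}. It is expressed through vanishing cycles in \cite{CFMMX}, where the resulting sets are called ABV-packets.

Cunningham, Fiori and Zhang evaluated this construction for $G_2$, at the subregular infinitesimal parameter in \cite{CFZ} and at the other unramified ones in \cite{CFZ2}. The subregular case takes a long calculation, made separately for each perverse sheaf and each orbit, yet the outcome is a small table. This raises a question.
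\begin{quotation}\itshape
Can the table be deduced from formal properties of vanishing cycles, without calculating its entries one at a time?
\end{quotation}
We show that it can.

\subsection{The subregular parameter}

Let $F$ be a $p$-adic field. For $w\in W_F$ put $d_w=\diag(|w|^{1/2},|w|^{-1/2})$. An Arthur parameter
\[
\psi:W_F\times\SL_2(\C)\times\SL_2(\C)\to\dG
\]
has Langlands parameter $\phi_\psi(w,g)=\psi(w,g,d_w)$, infinitesimal parameter $w\mapsto\psi(w,d_w,d_w)$ and component group $A_\psi=\pi_0Z_{\dG}(\psi)$. It is \emph{tempered} if it is trivial on the second copy of $\SL_2(\C)$. We write $a_\psi$ for the class of $\psi(1,1,-1)$ in $A_\psi$.

Let $\varphi_\sub:\SL_2(\C)\to\dG$ belong to the subregular nilpotent orbit, and set $\lambda_\sub(w)=\varphi_\sub(d_w)$. Up to conjugacy, four Arthur parameters $\psi_0,\dots,\psi_3$ have infinitesimal parameter $\lambda_\sub$. So do six irreducible unipotent representations $\pi_0,\pi_1,\pi_2,\pi_3,\pi_3^\varrho,\pi_3^\varepsilon$ of $G_2(F)$. Both lists are recalled in Section~\ref{sec:main}. We write $\varrho$ and $\varepsilon$ for the reflection and sign representations of $S_3$, and $\tau$ for the sign character of $S_2$.

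\subsection{Main results}

We reprove both main theorems of \cite{CFZ}.

\begin{theorem}[See also Theorem~\ref{thm:main}]\label{thm:intro}
Let $\psi$ be an Arthur parameter with infinitesimal parameter $\lambda_\sub$. Its ABV-packet $\Pi_\psi$ and the representations $\langle\ ,\pi\rangle_\psi$ of $A_\psi$, for $\pi\in\Pi_\psi$, are given by Table~\ref{table:main}. These representations are irreducible, so they define a map $\Pi_\psi\to\widehat A_\psi$. Moreover:
\begin{enumerate}
\item[(a)] for tempered $\psi$, the packet consists of tempered representations and the map is a bijection;
\item[(b)] for non-tempered $\psi$, the packet has a non-tempered member, and the map can fail to be a bijection;
\item[(c)] a spherical member of $\Pi_\psi$ is sent to the trivial representation.
\end{enumerate}
\end{theorem}

\begin{table}[htp]
\caption{The representations $\langle\ ,\pi\rangle_\psi$. The members of $\Pi_\psi$ are the $\pi$ with a non-zero entry in the column of $\psi$.}\label{table:main}
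$\begin{array}{|cc|cccc|}
\hline
 & & \psi_0&\psi_1&\psi_2&\psi_3\\
\pi&\cP(\pi)& S_3&S_2&S_2&S_3\\
\hline
\pi_0&\cP_0&\one&0&0&0\\
\pi_1&\cP_1&\varrho&\one&0&0\\
\pi_2&\cP_2&0&\tau&\one&0\\
\pi_3&\cP_3&0&0&0&\one\\
\pi_3^\varrho&\cP_\varrho&0&0&\tau&\varrho\\
\pi_3^\varepsilon&\cP_\varepsilon&\varepsilon&\one&\tau&\varepsilon\\
\hline
\end{array}$
\end{table}

\begin{theorem}[See also Theorem~\ref{thm:stable}]\label{thm:introstable}
For $\psi$ as above, put
$\Theta_\psi=\sum_{\pi\in\Pi_\psi}\langle a_\psi,\pi\rangle_\psi\,\Theta_\pi$,
where $\Theta_\pi$ is the character of $\pi$. If this distribution is stable for the tempered parameter $\psi_3$, then it is stable for all four parameters.
\end{theorem}

The hypothesis of Theorem~\ref{thm:introstable} is the one made in \cite{CFZ}. That paper also compares the Fourier transform with the Aubert involution. The comparison is not part of these two theorems and is not treated here.

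\subsection{Strategy of the proof}

The Langlands correspondence matches the six representations with the six simple equivariant perverse sheaves on $V=\det^{-1}\otimes\Sym^3U$, where $U$ is the standard representation of $\GL_2(\C)$. By definition, the column of $\psi_i$ in Table~\ref{table:main} lists the values on these sheaves of a normalised vanishing cycles functor $\NEvs_i$.

A generic cubic has stabiliser $S_3$, and on this stabiliser $U$ restricts to $\varrho$ and $\det$ restricts to $\varepsilon$. Take the three irreducible equivariant local systems on the open orbit and extend them by zero. The traces of an element $a$ on their stalks are then in the ratio $1:\tr(a\,|\,U):\det(a)$ at \emph{every} fixed point of $a$. By the Lefschetz formula, so are the traces of $a$ on their vanishing cycles. In Table~\ref{table:main}, this says
\begin{align*}
\text{row }\pi_1+\text{row }\pi_2+\text{row }\pi_3^\varrho
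 &=U\otimes(\text{row }\pi_0+\text{row }\pi_2+\text{row }\pi_3),\\
\text{row }\pi_3^\varepsilon
 &={\det}\otimes(\text{row }\pi_0+\text{row }\pi_2+\text{row }\pi_3).
\end{align*}
The zeros in the table come from supports and from submersions, and the diagonal entries are trivial by normalisation. The first relation then has a single unknown in each column, and we solve for it. The second relation gives the last row; its proof also shows that $\cP_\varepsilon$ is an extension by zero.

\subsection{Geometric calculations and earlier work}

The proof in \cite{CFZ} uses five covers of orbit closures, the decomposition theorem, and local normal forms for a function on each cover. We keep two of those covers, both small maps, and use them only to count roots and to see that a linear function is non-zero. The only critical points we examine are those of $t^2$, in checking that the normalisation makes sense. Section~\ref{sec:main} follows the route of \cite{CFZ} from geometry to representations.

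The Lefschetz formula was applied to microlocal stalks by Adams, Barbasch and Vogan \cite[Chapter 25]{ABV}, in order to prove endoscopic identities; see \cite{CHLLRX} for endoscopy of $p$-adic ABV-packets. L\H{o}rincz, Raicu and Weyman \cite{LRW} describe the equivariant $\mathcal D$-modules on binary cubics, and their results include the composition factors of our three extensions by zero. The cleanness of $\cP_\varepsilon$ is also an instance of Lusztig's theory of cuspidal local systems \cite{Lus-graded}. We have not found elsewhere the twisting by $U$ and $\det$ on which our proof depends.

Closest in spirit is the work of Ciubotaru and Okada \cite{CO}. For general groups, they recover the microlocal multiplicities at Arthur orbits from linear equations, using intersection cohomology stalks, Kashiwara's index theorem, the Fourier transform and a rigidity theorem. Those multiplicities are the dimensions of the entries of Table~\ref{table:main}, so they do not separate $\one$ from $\tau$ or $\varepsilon$. Our relations are special to cubics, but they hold in the representation ring of $A_\psi$ and need neither the index theorem nor the Fourier transform. In another direction, Takanashi \cite{Tak1,Tak2} constructs Arthur packets for $G_2(F)$ by endoscopy and Aubert duality, assuming the twisted weighted fundamental lemma, and leaves open their comparison with ABV-packets.

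\subsection{Structure of the paper}

Section~\ref{sec:main} deduces the two theorems from the geometry of Section~\ref{sec:cubics}, which can be read on its own. We quote the Langlands correspondence for unipotent representations, as stated in Theorem~\ref{thm:LLC}, and textbook facts on nilpotent orbits and perverse sheaves. No result of \cite{CFZ} is used.

\section{Packets of unipotent representations of $p$-adic $G_2$}\label{sec:main}

\subsection{Roots and the moduli space of Langlands parameters}\label{ssec:moduli}

Fix a maximal torus $\widehat T\subset\dG$ with simple roots $\da$ (long) and $\db$ (short), dual to the simple roots $\alpha$ and $\beta$ of $G_2$. Let $\varpi$ be the cocharacter with $\langle\da,\varpi\rangle=1$ and $\langle\db,\varpi\rangle=0$. The subregular orbit has neutral element $2\varpi$ \cite[\S8.4]{CM}, so we may assume that
\[
\varphi_\sub(\diag(t,t^{-1}))=\varpi(t^2),\qquad \lambda_\sub(w)=\varpi(|w|).
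\]
The centraliser $H$ of $\lambda_\sub$ is the Levi subgroup with roots $\pm\db$. The moduli space of Langlands parameters with infinitesimal parameter $\lambda_\sub$ is the weight $1$ space $V$ of $\varpi$ in $\operatorname{Lie}\dG$ \cite[\S4.2]{CFMMX}. It is the sum of the root spaces for $\da+k\db$, $0\le k\le3$. The Killing form identifies $V^*$ with the weight $-1$ space.

The roots $\chi_1=\da+2\db$ and $\chi_2=\da+\db$ form a basis of the character lattice. Their difference is $\db$, and they pair with $\db^\vee$ to give $1$ and $-1$. Hence $H=\GL(U)$, where $U$ has a basis $x,y$ of weights $\chi_1,\chi_2$. Comparing weights gives
\[
V\cong{\det}^{-1}\otimes\Sym^3U,
\]
with $x^ky^{3-k}$ a root vector for $\da+k\db$. This is the setting of Section~\ref{sec:cubics}.

\subsection{Arthur parameters}

Write $\iota_\gamma:\SL_2(\C)\to\dG$ for the homomorphism attached to a root $\gamma$. The roots $\da$ and $\da+2\db$ are strongly orthogonal and their coroots add up to $2\varpi$. So the following are Arthur parameters with infinitesimal parameter $\lambda_\sub$:
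\begin{align*}
\psi_0(w,g,g')&=\varphi_\sub(g'), & \psi_1(w,g,g')&=\iota_{\da}(g)\,\iota_{\da+2\db}(g'),\\
\psi_3(w,g,g')&=\varphi_\sub(g), & \psi_2(w,g,g')&=\iota_{\da+2\db}(g)\,\iota_{\da}(g').
\end{align*}
Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. Each $\psi_i$ determines a point
\[
(r_i,s_i)=\big(d\psi_i(e,0),\,d\psi_i(0,f)\big)\in V\times V^*.
\]

\begin{lemma}\label{lem:Atype}
\begin{enumerate}
\item Every Arthur parameter with infinitesimal parameter $\lambda_\sub$ is conjugate to one of the $\psi_i$.
\item Up to the action of $\widehat T$, the points $(r_i,s_i)$ are those of \eqref{eq:points}.
\item We have $A_{\psi_i}=Z_{\dG}(\psi_i)=Z_H(r_i,s_i)$. For $i=0,3$ this group is $S_3$ and $a_{\psi_i}=1$. For $i=1,2$ it is $S_2$ and $a_{\psi_i}\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\psi(w,1,1)=\varpi(|w|)\,\psi(1,d_w,d_w)^{-1}$ is a product of commuting semisimple elements with positive eigenvalues. It lies in a bounded subgroup, so it is trivial. If $\psi$ is trivial on one copy of $\SL_2(\C)$, its restriction to the other has neutral element $2\varpi$ and is therefore conjugate to $\varphi_\sub$ \cite[\S3.4]{CM}. Otherwise the image of $d\psi$ is a subalgebra $\mathfrak{sl}_2\times\mathfrak{sl}_2$ of full rank, so it comes from two orthogonal roots. Up to signs, order and the Weyl group, these are $\da$ and $\da+2\db$.

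(2) By $\mathfrak{sl}_2$-theory, $r_3$ and $s_0$ have open orbits in $V$ and $V^*$. For $i=1,2$, the vectors $r_i$ and $s_i$ have the weights required by \eqref{eq:points}. These weights are linearly independent, so $\widehat T$ rescales the two vectors independently.

(3) Clearly $Z_{\dG}(\psi_i)\subset Z_H(r_i,s_i)$, and the larger group is found in Lemma~\ref{lem:conormal}. For $i=0,3$ the two are equal, since the neutral element and one nilpotent element of an $\mathfrak{sl}_2$-triple determine the other. Also $\varphi_\sub(-1)=\varpi(1)=1$. For $i=1,2$ the larger group has order $2$. The smaller one contains $\psi_i(1,1,-1)$, which is non-trivial because $\dG$ is simply connected.
\end{proof}

\subsection{Langlands-Vogan correspondence}

The orbit of $r_i$ in $V$ is denoted by $C_i$; it corresponds to the Langlands parameter $\phi_{\psi_i}$. The simple objects of $\Perv_H(V)$ are listed in Section~\ref{ssec:simple}. We use the following case of the correspondence for unipotent representations, normalised to extend the Satake parametrisation.

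\begin{theorem}[Kazhdan--Lusztig, Ginzburg, Lusztig]\label{thm:LLC}
The Langlands correspondence of \cite{KL,Lus-unip} gives a bijection $\pi\mapsto\cP(\pi)$ from the irreducible unipotent representations of $G_2(F)$ with infinitesimal parameter $\lambda_\sub$ to the simple objects of $\Perv_H(V)$. Name the representations as in Table~\ref{table:main}.
\begin{enumerate}
\item The representation $\pi_3^\varepsilon$ is supercuspidal, compactly induced from the inflation of $G_2[1]$ to $G_2(\mathcal O_F)$ \cite[7.33]{Lus-unip}. The other five have Iwahori-fixed vectors, and $\pi_0$ is the only spherical one.
\item One of these five is tempered if and only if its Langlands parameter is bounded on $W_F$ \cite[Theorem 8.2]{KL}.
\item For $i\le2$, the composition factors of the standard module $M_i$ of $\pi_i$ lie among these five. The multiplicity of $\pi$ is the total dimension of the stalk of $\cP(\pi)$ at a point of $C_i$ \cite[Theorem 8.6.23]{CG}, \cite[Corollary 10.7]{Lus-cusp}.
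\end{enumerate}
\end{theorem}

The parameter $\phi_{\psi_i}$ sends $w\in W_F$ to $\psi_i(1,1,d_w)$, so it is bounded on $W_F$ only for $i=3$. The tempered representations are therefore $\pi_3$, $\pi_3^\varrho$ and $\pi_3^\varepsilon$. Part (3) and Lemma~\ref{lem:stalks} give, in the Grothendieck group,
\begin{equation}\label{eq:standard}
\begin{aligned}
M_0&=\pi_0+\pi_1+2\pi_2+\pi_3+\pi_3^\varrho,\\
M_1&=\pi_1+\pi_2+\pi_3,\\
M_2&=\pi_2+\pi_3+\pi_3^\varrho.
\end{aligned}
\end{equation}

Each $M_i$ is induced from a Levi subgroup $\GL_2(F)$, dual to the centraliser of $\phi_{\psi_i}(W_F)$. In the notation of Mui\'c,
\[
M_0=I_\beta(1,\pi(1,1)),\qquad M_1=I_\alpha(1/2,\delta(1)),\qquad M_2=I_\beta(1/2,\delta(1)).
\]
Comparing \eqref{eq:standard} with \cite[Proposition 4.3]{Mui} gives $\pi_3=\pi(1)'$ and $\pi_3^\varrho=\pi(1)$. Thus our labels are those of \cite{CFZ}.

\subsection{Main result}

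Let $\NEvs_i:\Perv_H(V)\to\Rep(A_{\psi_i})$ be the stalk at $(r_i,s_i)$ of the normalised microlocal vanishing cycles functor, recalled in Section~\ref{ssec:Evs}. The ABV-packet and its pairing are defined \cite{CFMMX,CFZ} by
\begin{equation}\label{eq:packet}
\Pi_{\psi_i}=\{\pi : \NEvs_i\cP(\pi)\ne0\},\qquad
\langle a,\pi\rangle_{\psi_i}=\tr\big(a\,|\,\NEvs_i\cP(\pi)\big).
\end{equation}

\begin{theorem}[See also Theorem~\ref{thm:intro}]\label{thm:main}
The packets and pairings \eqref{eq:packet} are those of Table~\ref{table:main}. They have properties \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:intro}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Atype}, the first assertion is Theorem~\ref{thm:NEvs}. The only tempered parameter is $\psi_3$. Its packet consists of the three tempered representations, which are sent to $\one$, $\varrho$ and $\varepsilon$; this is (a). For $i\le2$, the packet of $\psi_i$ contains the non-tempered representation $\pi_i$. For $i=1,2$ it has three members while $A_{\psi_i}$ has two characters; this is (b). Finally, $\pi_0$ occurs only in $\Pi_{\psi_0}$, with entry $\one$; this is (c).
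\end{proof}

\subsection{Stable distributions}

\begin{theorem}[See also Theorem~\ref{thm:introstable}]\label{thm:stable}
We have
\begin{align*}
\Theta_{\psi_0}&=\Theta_{\pi_0}+2\Theta_{\pi_1}+\Theta_{\pi_3^\varepsilon}, &
\Theta_{\psi_1}&=\Theta_{\pi_1}-\Theta_{\pi_2}+\Theta_{\pi_3^\varepsilon},\\
\Theta_{\psi_3}&=\Theta_{\pi_3}+2\Theta_{\pi_3^\varrho}+\Theta_{\pi_3^\varepsilon}, &
\Theta_{\psi_2}&=\Theta_{\pi_2}-\Theta_{\pi_3^\varrho}-\Theta_{\pi_3^\varepsilon}.
\end{align*}
If $\Theta_{\psi_3}$ is stable, so are the other three.
\end{theorem}

\begin{proof}
The formulas come from Table~\ref{table:main} and Lemma~\ref{lem:Atype}(3). As in \cite{CFZ}, we combine them with \eqref{eq:standard}:
\begin{align*}
\Theta_{\psi_2}&=\Theta_{M_2}-\Theta_{\psi_3},\\
\Theta_{\psi_1}&=\Theta_{M_1}-2\Theta_{M_2}+\Theta_{\psi_3},\\
\Theta_{\psi_0}&=\Theta_{M_0}+\Theta_{M_1}-3\Theta_{M_2}+\Theta_{\psi_3}.
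\end{align*}
Each $\Theta_{M_i}$ is stable, because characters of $\GL_2(F)$ are stable and parabolic induction preserves stability.
\end{proof}

\section{Equivariant perverse sheaves on binary cubics}\label{sec:cubics}

Throughout this section,
\[
U=\C x\oplus\C y,\qquad H=\GL(U),\qquad \mathfrak h=\operatorname{Lie}H,\qquad V={\det}^{-1}\otimes\Sym^3U.
\]
Sheaves have complex coefficients and are taken in the classical topology. The usual comparison theorems translate the results into the $\ell$-adic language of \cite{CFMMX}.

\subsection{Orbits and simple objects}\label{ssec:simple}

A \emph{root} of a non-zero cubic $v\in V$ is a point $[u]\in\BP(U)$ such that $u$ divides $v$. A scalar $c\in H$ acts on $V$ as multiplication by $c$, and $\PGL(U)$ is simply transitive on ordered triples of distinct points of $\BP(U)$. So the orbits are $C_0=\{0\}$ and, for $i=1,2,3$, the set $C_i$ of cubics with exactly $i$ distinct roots. Their dimensions are $0,2,3,4$.

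\begin{lemma}\label{lem:stab}
Points of $C_0$, $C_1$ and $C_2$ have connected stabilisers. The stabiliser of any $v\in C_3$ is the group $S_3$ of permutations of its roots. On this group, $U$ restricts to $\varrho$ and $\det$ restricts to $\varepsilon$.
\end{lemma}

\begin{proof}
The stabiliser of $y^3$ consists of the maps $x\mapsto c^2x+by$, $y\mapsto cy$. That of $x^2y$ is $\{\diag(1,c)\}$. For $v\in C_3$, a permutation of the roots comes from a unique element of $\PGL(U)$, and exactly one lift of this element fixes $v$. A faithful two-dimensional representation of the non-abelian group $S_3$ must be $\varrho$, and $\det\varrho=\varepsilon$.
\end{proof}

Hence $\Perv_H(V)$ has six simple objects. We write $\cP_i$ for the intersection cohomology complex of the constant sheaf on $C_i$. We write $\cP_\varrho$ and $\cP_\varepsilon$ for those of the local systems $\mathcal R$ and $\mathcal E$ on $C_3$ given by $\varrho$ and $\varepsilon$. We also put
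\[
\cJ=j_!\mathcal E[4],\qquad j:C_3\hookrightarrow V.
\]
Since $C_3$ is the complement of a hypersurface, $j$ is affine and $\cJ$ is perverse \cite[Corollaire 4.1.3]{BBD}.

\subsection{Conormal vectors}

A covector $s\in V^*$ is determined by the cubic form $u\mapsto s(u^3)$ on $U$. We call the zeros of this form in $\BP(U)$ the \emph{roots} of $s$. Consider four points of $V\times V^*$:
\begin{equation}\label{eq:points}
\begin{aligned}
r_0&=0, &\quad s_0&=\text{any covector with three distinct roots},\\
r_1&=y^3, & s_1&=\text{the coefficient of }x^2y,\\
r_2&=x^2y, & s_2&=\text{the coefficient of }y^3,\\
r_3&=\text{any point of }C_3, & s_3&=0.
\end{aligned}
\end{equation}
Put $A_i=Z_H(r_i,s_i)$.

\begin{lemma}\label{lem:conormal}
\begin{enumerate}
\item The covector $s_i$ is conormal to $C_i$ at $r_i$.
\item For $i\le2$, the roots of $s_i$ have multiplicity at most $i+1$.
\item For $i=0,3$ we have $A_i=S_3$, and on this group $U=\varrho$ and $\det=\varepsilon$.
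\item For $i=1,2$ we have $A_i=\{\diag(1,\pm1)\}$, and on this group $U=\one\oplus\tau$ and $\det=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\mathfrak h\cdot y^3=y^2U$ and $\mathfrak h\cdot x^2y=x\Sym^2U$. For $u=\xi x+\eta y$ we have $s_1(u^3)=3\xi^2\eta$ and $s_2(u^3)=\eta^3$, which gives (2). Part (3) is Lemma~\ref{lem:stab} for $i=3$, and the same proof applies to $s_0$. For (4), an element fixing $s_1$ or $r_2$ fixes its double root and its simple root, so it is diagonal. Finally, $\diag(c,d)$ multiplies $x^2y$ by $c$ and $y^3$ by $d^2/c$.
\end{proof}

Since $A_i$ is finite and $\dim H=\dim V$, the orbit of $(r_i,s_i)$ is dense in the conormal bundle of $C_i$. Thus $(r_i,s_i)$ is a regular conormal vector, and the dual orbit of $C_i$ is $C_i^*=Hs_i$.

\subsection{The vanishing cycles functors}\label{ssec:Evs}

For $s\in V^*$, let $\Phi_s=\mathsf R\Phi_s[-1]$ be the shifted vanishing cycles functor. If $s(r)=0$, then
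\begin{equation}\label{eq:Milnor}
(\Phi_s\cF)_r=R\Gamma_c(B\smallsetminus M,\cF),\qquad M=B\cap s^{-1}(\delta),
\end{equation}
where $B$ is a small closed ball about $r$ and $\delta>0$ is much smaller than its radius. We use three standard facts \cite[\S\S8.6, 10.3]{KS}. Shifted vanishing cycles are exact for the perverse $t$-structure. They commute with proper direct image. They are zero wherever the function is a submersion on the strata of a Whitney stratification adapted to the sheaf.

Put $n_i=\dim Z_H(s_i)=4-\dim C_i^*$ and
\[
\Evs_i\cF=(\Phi_{s_i}\cF)_{r_i}[-n_i],
\]
with its natural action of $A_i$. This is the stalk at $(r_i,s_i)$ of the functor $\Evs_{C_i}$ of \cite{CFMMX}. Indeed, that functor takes the vanishing cycles of $\cF\boxtimes\const$ for the pairing $V\times C_i^*\to\C$, with the same shift. A local section of $H\to C_i^*$ identifies this sheaf and this function with the pullbacks of $\cF$ and $s_i$ from $V$. So the base change map for $V\times\{s_i\}$, which is $A_i$-equivariant, is an isomorphism.

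The next lemma is a special case of general results in \cite{CFMMX}. Here it can be checked directly.

\begin{lemma}\label{lem:exact}
$\Evs_i$ is an exact functor from $\Perv_H(V)$ to $\Rep(A_i)$, and $\Evs_i\cP_i$ has dimension one.
\end{lemma}

\begin{proof}
The perverse sheaf $\Phi_{s_i}\cF$ is $Z_H(s_i)$-equivariant. It is supported on the linear space $\{v: s_i(\mathfrak h\cdot v)=0\}$, which has dimension $n_i$. As $A_i$ is finite, the orbit $Z_H(s_i)\,r_i$ is open in this space. On this orbit $\Phi_{s_i}\cF$ is therefore a local system in degree $-n_i$, which proves the first claim.

Near $r_i$, the sheaf $\cP_i$ is a shifted constant sheaf on the manifold $C_i$. For $i=0,3$, the function $s_i$ is zero on $C_i$. For $i=1,2$, it is a unit times the square of a local coordinate $t$, since
\[
s_1\big(z(y+tx)^3\big)=3zt^2,\qquad s_2\big((x+ty)^2(wx+zy)\big)=zt^2,
\]
with $z$ near $1$. In each case the vanishing cycles have rank one.
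\end{proof}

Following \cite[\S7.10]{CFMMX}, the normalised functor is
\[
\NEvs_i\cF=(\Evs_i\cP_i)^\vee\otimes\Evs_i\cF.
\]
It is exact. From the definition, and because $r_i\notin\overline C_k$ for $k<i$, we have
\begin{equation}\label{eq:diagonal}
\NEvs_i\cP_i=\one,\qquad \NEvs_i\cP_k=0\quad(k<i).
\end{equation}

\subsection{Two small covers}

For $m=1,2$, let
\[
Y_m=\{([u],v)\in\BP(U)\times V : u^m\text{ divides }v\},
\]
with projection $p_m:Y_m\to V$. This is a vector bundle over $\BP(U)$, of total dimension $5-m\ge3$. The map $p_m$ is proper, is finite over $V\smallsetminus\{0\}$, and has fibre $\BP^1$ over $0$. It is therefore small onto its image. Now $p_2$ is birational onto $\overline C_2$, while the fibre of $p_1$ over $v\in C_3$ is the set of roots of $v$. Hence
\begin{equation}\label{eq:small}
(p_2)_*\const[3]=\cP_2,\qquad (p_1)_*\const[4]=\cP_3\oplus\cP_\varrho.
\end{equation}
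Also $\cP_0$, $\cP_1$ and $\cP_3$ are shifted constant sheaves on their supports. For $\cP_1$ this holds because $u\mapsto u^3$ identifies $\overline C_1$ with $U/\mu_3$, a rational homology manifold.

\begin{lemma}\label{lem:zero}
We have $\NEvs_i\cP_3=0$ for $i\le2$, $\NEvs_i\cP_\varrho=0$ for $i\le1$, and $\NEvs_0\cP_2=0$.
\end{lemma}

\begin{proof}
The first claim holds because a non-zero linear form is a submersion on $V$. By \eqref{eq:small}, the others follow if $s_i\circ p_m$ is a submersion whenever $i+m\le2$. This function is linear on each fibre $u^m\Sym^{3-m}U$ of $Y_m\to\BP(U)$, so it suffices that it be non-zero on each fibre. If it were zero on the fibre over $[u]$, then $t^{4-m}$ would divide $s_i((u+tu')^3)$ for all $u'\in U$. Then $[u]$ would be a root of $s_i$ of multiplicity at least $4-m\ge i+2$, contrary to Lemma~\ref{lem:conormal}(2).
\end{proof}

\subsection{Stalks and the trace identity}

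For $a\in H$ and $\cF\in\Perv_H(V)$, define a function on the fixed space $V^a$ by
\[
t_a(\cF)(v)=\sum_k(-1)^k\tr\big(a\,|\,\mathcal H^k(\cF)_v\big).
\]

\begin{lemma}\label{lem:stalks}
The function $t_a(\cF)$ takes the following values on the sets $C_k\cap V^a$:
\[
\begin{array}{|c|rrrc|}
\hline
\cF&C_0&C_1&C_2&C_3\\
\hline
\cP_0&1&0&0&0\\
\cP_1&1&1&0&0\\
\cP_2&-2&-1&-1&0\\
\cP_3&1&1&1&1\\
\cP_\varrho&1&0&1&\tr(a\,|\,U)\\
\cJ&0&0&0&\det(a)\\
\hline
\end{array}
\]
In the first three columns, the absolute value of an entry is the total dimension of the stalk.
\end{lemma}

\begin{proof}
The last column is Lemma~\ref{lem:stab}. On the other orbits the stabilisers are connected, so $a$ acts trivially on the stalks. Only the rows $\cP_2$ and $\cP_\varrho$ need comment. Over points of $C_0,C_1,C_2$, the fibres of $p_2$ are $\BP^1$, one point, one point. Those of $p_1$ are $\BP^1$, one point, two points. None of these has odd cohomology, and \eqref{eq:small} gives the result.
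\end{proof}

\begin{proposition}\label{prop:trace}
Fix $i$, and write $[\cF]$ for the class of $\NEvs_i\cF$ in the representation ring of $A_i$. Then
\begin{align}
[\cP_1]+[\cP_2]+[\cP_\varrho]&=U\cdot\big([\cP_0]+[\cP_2]+[\cP_3]\big),\label{eq:U}\\
[\cJ]&={\det}\cdot\big([\cP_0]+[\cP_2]+[\cP_3]\big).\label{eq:det}
\end{align}
\end{proposition}

\begin{proof}
Let $a\in A_i$. By Lemma~\ref{lem:stalks}, the function $\theta=t_a(\cP_0)+t_a(\cP_2)+t_a(\cP_3)$ is the indicator function of $C_3\cap V^a$, and
\[
t_a(\cP_1)+t_a(\cP_2)+t_a(\cP_\varrho)=\tr(a\,|\,U)\,\theta,\qquad t_a(\cJ)=\det(a)\,\theta.
\]
So it suffices to show that $\tr(a\,|\,\NEvs_i\cF)$ is a linear functional of the function $t_a(\cF)$.

This is the Lefschetz formula for a map of finite order, and we recall the argument. In \eqref{eq:Milnor}, take $(r,s)=(r_i,s_i)$ and use an $A_i$-invariant Hermitian metric. Then $B$ and $M$ are compact semialgebraic sets preserved by $a$, and one choice serves for all equivariant $\cF$. Choose an $a$-invariant triangulation of $B$ in which $M$ and each $B\cap C_k$ are unions of open simplices. After barycentric subdivision, every simplex preserved by $a$ is fixed pointwise. For an open simplex $\sigma$ and a point $v_\sigma\in\sigma$, we have $R\Gamma_c(\sigma,\cF)=\cF_{v_\sigma}[-\dim\sigma]$. Now filter $B\smallsetminus M$ by skeleta. The simplices moved by $a$ contribute nothing to the trace, so
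\[
\sum_k(-1)^k\tr\big(a\,|\,H^k_c(B\smallsetminus M,\cF)\big)
=\sum_{\sigma\subset(B\smallsetminus M)^a}(-1)^{\dim\sigma}\,t_a(\cF)(v_\sigma).
\]
By Lemma~\ref{lem:exact}, the left side is $\tr(a\,|\,\NEvs_i\cF)$ multiplied by $(-1)^{n_i}\tr(a\,|\,\Evs_i\cP_i)$. This factor is non-zero and independent of $\cF$.
\end{proof}

\subsection{Values of the normalised functor}

\begin{theorem}\label{thm:NEvs}
For each simple object $\cP$ of $\Perv_H(V)$, the representation $\NEvs_i\cP$ is the entry of Table~\ref{table:main} in row $\cP$ and column $\psi_i$.
\end{theorem}

\begin{proof}
For each $i$, \eqref{eq:diagonal} and Lemma~\ref{lem:zero} give four of the five classes in \eqref{eq:U}. Insert them, along with the value of $U$ from Lemma~\ref{lem:conormal}. The relation becomes
\[
\begin{array}{ll}
i=0:\quad & [\cP_1]=\varrho,\\[2pt]
i=1: & \one+[\cP_2]=(\one+\tau)[\cP_2],\\[2pt]
i=2: & \one+[\cP_\varrho]=\one+\tau,\\[2pt]
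i=3: & [\cP_\varrho]=\varrho.
\end{array}
\]
Thus $\NEvs_1\cP_2=\tau$ and $\NEvs_2\cP_\varrho=\tau$, and the first five rows are proved.

For $i=0,1,2,3$, the sum $[\cP_0]+[\cP_2]+[\cP_3]$ is now $\one,\tau,\one,\one$. By \eqref{eq:det},
\[
\NEvs_i\cJ=\varepsilon,\ \one,\ \tau,\ \varepsilon\qquad(i=0,1,2,3).
\]
It remains to see that the canonical surjection $\cJ\to\cP_\varepsilon$ is an isomorphism. Its kernel is supported on $\overline C_2$, so each composition factor of the kernel is $\cP_0$, $\cP_1$ or $\cP_2$. The exact functor $\NEvs_0$ takes $\cP_0$ and $\cP_1$ to $\one$ and $\varrho$, and neither occurs in $\NEvs_0\cJ=\varepsilon$. The exact functor $\NEvs_2$ takes $\cP_2$ to $\one$, which does not occur in $\NEvs_2\cJ=\tau$. So the kernel is zero.
\end{proof}

\begin{remark}
In the arXiv text of \cite{CFZ}, the displayed formula for the normalised vanishing cycles of $\cP_\varepsilon$ has the entries for $i=1$ and $i=2$ interchanged, relative to the tables there. Theorem~\ref{thm:NEvs} agrees with the tables, which are what the main theorem of that paper asserts.
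\end{remark}

\end{document}
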